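\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bt}{\mathbf t}
\title{Counting Brahmagupta Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Brahmagupta $m$-gon is a convex cyclic polygon with $m$ vertices whose sides, diagonals and area are integers. For every $m\ge4$ we prove that the number of such polygons with perimeter at most $B$, up to congruence, is asymptotic to
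\[
c_mB(\log B)^{2^{m-1}-1},
\]
where $c_m>0$ is an explicit product of local densities. In particular, there are asymptotically $c_4B(\log B)^7$ Brahmagupta quadrilaterals. The main task is to bound the polygons that are small only because a large common factor cancels in the classical parametrization, or because their vertices cluster. Lattice-point estimates, conics over $\Z[i]$ and curves of genus one give a power saving in all ranges of the parameters but one. In that range three estimates are exactly critical, and we combine them by a gap principle and H\"older's inequality.
\end{abstract}

\section{Introduction}

Consider convex polygons with $m$ vertices on a circle, such that all distances between vertices are integers and the area is an integer. These are the \emph{Brahmagupta $m$-gons}. Call such a polygon \emph{primitive} if its $\binom m2$ distances have no common factor. Put
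\[
N_m(B)=\#\{\text{congruence classes of Brahmagupta $m$-gons of perimeter}\le B\},
\]
and let $N_m^*(B)$ count the primitive classes. Throughout, $\rho=2^{m-1}-1$.

Up to similarity, the vertices are $t_1^2,\dots,t_m^2$, where the $t_j$ are rational points of the unit circle. The distances are proportional to the numbers $|\Im(t_j/t_k)|$. We are therefore counting rational points on an anisotropic torus of dimension $m-1$. Its permutohedral compactification has Picard rank $\rho$ over $\Q$, and the perimeter of a primitive polygon is a height on the blowup $V$ of this compactification at the $2$-torsion points. The class of this height is $-K_V+(m-3)E$, where $E$ is the exceptional divisor. For $m\ge4$ the conjecture of Batyrev and Manin \cite{BM} thus suggests the order $B(\log B)^{\rho-1}$ for $N_m^*(B)$. For $m=3$ the four exceptional curves also contribute, and the expected order is $B(\log B)^6$. This interpretation is not needed in the proofs.

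Constructions of these polygons go back to Brahmagupta and Euler; see \cite[Chapter~V]{Dickson}. Parametrizations and further families are given by Sastry \cite{Sastry1,Sastry2}, Buchholz and MacDougall \cite{BMac}, and Choudhry \cite{Choudhry}. A parametrization does not by itself yield a count, since the parameters can be very large while the reduced polygon is small. Kurz \cite{Kurz} discusses this obstacle in his enumeration of Heronian triangles, the case $m=3$. For that case Ionascu, Luca and St\u anic\u a \cite{ILS} bound the number of triangles with two given sides. Huxley and Konyagin \cite{HK} study the related problem of cyclic polygons with vertices in $\Z^2$, without conditions on the distances. We know of no earlier asymptotic formula for $N_m(B)$, for any $m$.

Let $\chi$ be the nonprincipal character modulo $4$. Put
\begin{equation}\label{Zp}
Z_p=\Bigl(1-\frac1p\Bigr)^2\sum_{k\ge0}\frac{(k+1)^m}{p^k}\quad\text{if }p\equiv1\ (\mathrm{mod}\ 4),
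\qquad Z_p=1\quad\text{otherwise},
\end{equation}
and
\[
\tau_2=1+\frac1{2^{m-1}}+\frac1{2^{m-2}-1},\qquad
\tau_p=Z_p+\frac{p-1}{1-p^{2-m}}\Bigl(\frac2{p-\chi(p)}\Bigr)^{m-1}\quad(p>2).
\]
Finally, let
\[
J_m=\int_{\substack{\theta_1,\dots,\theta_m>0\\ \theta_1+\dots+\theta_m=\pi}}
\frac{d\theta_1\cdots d\theta_{m-1}}{\sin\theta_1+\dots+\sin\theta_m}.
\]

\begin{theorem}\label{main}
Let $m\ge4$. As $B\to\infty$,
\[
N_m(B)\sim c_mB(\log B)^{\rho},\qquad N_m^*(B)\sim\rho\,c_mB(\log B)^{\rho-1},
\]
where
\[
c_m=\frac{J_m}{2m\cdot\rho!}\Bigl(\frac2\pi\Bigr)^{m-1}\Bigl(\frac\pi4\Bigr)^{\rho}
\prod_p\Bigl(1-\frac1p\Bigr)^{\rho}\Bigl(1-\frac{\chi(p)}p\Bigr)^{\rho}\tau_p .
\]
The integral is finite, the product is absolutely convergent, and $c_m>0$.
\end{theorem}

Our method does not give an asymptotic formula for $m=3$.

The perimeter of a primitive polygon has order $H/\kappa$. Here $H$ is the toric height, and $\kappa\ge1$ measures the cancelled common factor together with the clustering of the vertices. Points with bounded $\kappa$ are counted by Hecke characters, as in the work of Batyrev and Tschinkel \cite{BT95}. The substance of the proof is Theorem~\ref{tail}, which shows that points with large $\kappa$ are negligible. This estimate must not lose a factor $B^\varepsilon$, because the threshold for $\kappa$ tends to infinity only after $B$. A tail estimate is used in the same way in Zhao's treatment of Cayley's cubic surface \cite{Zhao}.

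A quadrilateral is described by seven Gaussian integers $\alpha_1,\dots,\alpha_4,\beta_1,\beta_2,\beta_3$. We give four upper bounds for the points with $\kappa\asymp K$. One of them saves a power of $K$, unless the sizes are close to
\[
|\alpha_j|^2=K^{1/4},\qquad |\beta_j|^2=K^{1/2},\qquad B=K^{3/2}.
\]
At these sizes three of the bounds equal $B^{1+\varepsilon}$ and the fourth is worse. We show that the pointwise losses in the three bounds are powers of a single divisor function, and interpolate between them. For quadrilaterals the result is $O(B(\log B)^{17/3+\varepsilon})$, which is just below the main term $B(\log B)^6$.

Several ingredients are adapted from elsewhere. Gaussian factors indexed by subsets of the vertices appear in \cite{HK}. The gap principle of Lemma~\ref{gap} uses the averaging over pairs familiar from Lenstra \cite{Lenstra} and Cilleruelo and C\'ordoba \cite{CC}. The conic estimate in Lemma~\ref{triangles} follows Heath-Brown's argument \cite{HB97}, carried out over $\Z[i]$.

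Section~\ref{s:coord} introduces the coordinates and proves the spacing estimates. Section~\ref{s:power} obtains the power savings, and Section~\ref{s:crit} treats the critical range. Section~\ref{s:main} computes the local densities. The proof is completed in Section~\ref{s:global}.

\section{Gaussian coordinates and spacing estimates}\label{s:coord}

We fix $m\ge4$. Implied constants may depend on $m$ and $\varepsilon$. We write $\omega(q)$ for the number of distinct prime factors of $q$, and $\Nm\alpha=|\alpha|^2$.

\subsection{Notation and the parametrization}

Let $\T=\{t\in\Q(i):|t|=1\}$, and put $[\alpha]=\alpha/\overline\alpha$ for nonzero $\alpha\in\Z[i]$. A Gaussian integer is \emph{primitive} if its real and imaginary parts are coprime. Each $t\in\T$ equals $[\alpha]$ for a primitive $\alpha$, unique up to sign. For every prime $p\equiv1\pmod4$ fix a Gaussian prime $\pi_p$ above $p$. There is a unique factorization
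\begin{equation}\label{factor}
t=\epsilon\prod_p[\pi_p]^{v_p(t)},\qquad\epsilon^4=1 .
\end{equation}
Both $\Re t$ and $\Im t$ have denominator $d(t)=\prod_pp^{|v_p(t)|}$. We always have $d([\alpha])\le\Nm\alpha$, and $\Nm\alpha\le2d([\alpha])$ if $\alpha$ is primitive.

Put $\Gamma=\T/\{\pm1\}$ and $X=\Gamma^m/\Gamma$, where $\Gamma$ is embedded diagonally. Let $X^\circ$ consist of the tuples $\bt\in X$ with distinct coordinates. For a tuple of any length set
\[
H(\bt)=\prod_pp^{\max_jv_p(t_j)-\min_jv_p(t_j)}.
\]
This is the least common denominator of the numbers $\Im(t_j/t_k)$. For $\bt\in X^\circ$ let $q(\bt)$ be the greatest common divisor of their numerators. Let $\ell(\bt)$ be the perimeter of the convex polygon with vertices $t_j^2/2$, and put
\[
\lambda(\bt)=\max_{j,k}|\Im(t_j/t_k)|,\qquad
\kappa(\bt)=\frac{q(\bt)}{\lambda(\bt)},\qquad
h(\bt)=\frac{H(\bt)\ell(\bt)}{q(\bt)} .
\]
Since $|t_j^2-t_k^2|=2|\Im(t_j/t_k)|$, we have
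\begin{equation}\label{basic}
\ell\ge2\lambda,\qquad q\le\kappa,\qquad h\ge2H/\kappa .
\end{equation}
The group $G=S_m\times\Z/2\Z$ acts on $X^\circ$ by permutations and complex conjugation.

\begin{lemma}\label{param}
The $G$-orbits on $X^\circ$ are in bijection with the congruence classes of primitive Brahmagupta $m$-gons, and the polygon attached to $\bt$ has perimeter $h(\bt)$. Every Brahmagupta $m$-gon is an integer dilate of a unique primitive one.
\end{lemma}

\begin{proof}
A triangle with sides $a,b,c$ and circumradius $r$ has area $\Delta=abc/4r$. By triangulation, a cyclic polygon with integer distances has rational area if and only if $r\in\Q$. In that case the area is an integer. Indeed, for each triangle the integer $16\Delta^2$ is a square, and it would be $3$ modulo $4$ if $a+b+c$ were odd. Hence the semiperimeter is an integer, and so is $\Delta^2$ by Heron's formula. This proves the last assertion.

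Place the vertices of a Brahmagupta polygon at $rt_j^2$, with $|t_j|=1$ and $t_1=1$. Then $2r|\Im t_j|$ is a distance, and $\pm\Re t_j$ is the cosine of an angle in a triangle with integer sides. Thus $t_j\in\T$. Conversely, given $\bt\in X^\circ$, the distances $2r|\Im(t_j/t_k)|$ are coprime integers exactly when $2r=H(\bt)/q(\bt)$. This radius is rational. Two tuples give similar polygons exactly when they lie in one $G$-orbit.
\end{proof}

Four coordinates $t_1,\dots,t_4$ form a \emph{trapezoid} if one of the relations
\[
t_1t_2=t_3t_4,\qquad t_1t_3=t_2t_4,\qquad t_1t_4=t_2t_3
\]
holds in $\Gamma$. These relations express that two chords are parallel.

\begin{lemma}\label{trapezoid}
If $m\ge5$, every $\bt\in X^\circ$ has four coordinates that do not form a trapezoid. If $m=4$, the number of trapezoids $\bt\in X^\circ$ with $h(\bt)\le B$ is $O(B(\log B)^5)$.
\end{lemma}

\begin{proof}
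The homomorphism $\Gamma\to\mathbb R$, $t\mapsto\sum_pv_p(t)\log p$, has kernel of order $2$. Let $x_1\le\dots\le x_5$ be the images of five distinct elements, any four of which form a trapezoid. For four real numbers in increasing order, any relation between complementary pair sums forces the outer pair and the inner pair to have equal sums. Hence
\[
x_1+x_5=x_2+x_3=x_2+x_4=x_3+x_4 .
\]
This gives $x_2=x_3=x_4$, which is impossible.

For an isosceles trapezoid with parallel sides $a,b$, legs $c$, diagonals $e$ and altitude $k/2$, we have
\[
(2c+a-b)(2c-a+b)=(2e+a+b)(2e-a-b)=k^2\ne0 .
\]
Rational area makes $k$ an integer. A primitive trapezoid of perimeter at most $B$ is therefore determined by a rational point of height $O(B)$ in the open torus of the surface $x_1x_2=x_3x_4=x_0^2$. This is a toric quartic del Pezzo surface whose minimal resolution has Picard rank $6$. By \cite{BT98} there are $O(B(\log B)^5)$ such points.
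\end{proof}

\subsection{Splits and blocks}

A \emph{split} is an unordered partition $\{S,S^c\}$ of $\{1,\dots,m\}$ into two nonempty sets. There are $\rho$ splits. Given $\bt$, normalized by $t_1=1$, let $e_p(S)$ be the number of integers $r$ with $\{j:v_p(t_j)\ge r\}=S$. Put
\[
\nu_S=\prod_p\pi_p^{e_p(S)}\,\overline\pi_p^{\,e_p(S^c)} .
\]
Whenever the unit of $t_j$ in \eqref{factor} is $\pm i$, multiply $\nu_{\{j\}}$ by $1+i$ and $\nu_{\{j\}^c}$ by $1-i$. Then $\nu_{S^c}=\overline\nu_S$, and comparison of valuations gives
\begin{equation}\label{splits}
\frac{t_j}{t_k}=\pm\Bigl[\prod_{S\ni j,\ S\not\ni k}\nu_S\Bigr],\qquad
\prod_{\text{splits}}\Nm\nu_S\asymp H(\bt).
\end{equation}
The product in brackets is divisible by $\pi_p$ only if $v_p(t_j)>v_p(t_k)$, and by $\overline\pi_p$ only if $v_p(t_j)<v_p(t_k)$. Any subproduct $\gamma$ is therefore primitive up to a factor $2$, and $[\gamma]$ determines $\gamma$ in $O(1)$ ways.

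We group the variables according to the first four indices:
\[
\alpha_j=\prod_{S\cap\{1,2,3,4\}=\{j\}}\nu_S\quad(1\le j\le4),\qquad
\beta_j=\prod_{S\cap\{1,2,3,4\}=\{j,4\}}\nu_S\quad(1\le j\le3).
\]
Up to sign,
\begin{equation}\label{coarse}
\frac{t_1}{t_2}=[\alpha_1\overline\alpha_2\beta_1\overline\beta_2],\qquad
\frac{t_4}{t_3}=[\alpha_4\overline\alpha_3\beta_1\beta_2],\qquad
\frac{t_1t_4}{t_2t_3}=[\alpha_1\overline\alpha_2\overline\alpha_3\alpha_4\beta_1^2],
\end{equation}
and similarly after permuting $1,2,3$.

A \emph{block} is given by powers of two $K\ge1$ and $N_S\ge1$, one for each split. It is the set $\mathcal B$ of $\bt\in X^\circ$ such that $t_1,\dots,t_4$ do not form a trapezoid and
\[
K\le\kappa(\bt)<2K,\qquad N_S\le\Nm\nu_S<2N_S .
\]
Let $A_j$ and $M_j$ be the products of the $N_S$ belonging to $\alpha_j$ and to $\beta_j$. Let $L$ be the product of the remaining $N_S$, and put
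\[
A=A_1A_2A_3A_4,\qquad M=M_1M_2M_3,\qquad Y=AML\asymp H(\bt).
\]
For $K\ge2$ write $A_j=K^{a_j}$, $M_j=K^{b_j}$, $a=\sum a_j$ and $b=\sum b_j$. A permutation of the first four indices permutes the $a_j$. It also permutes the $b_j$, where $b_j$ belongs to the pairing of $\{1,2,3,4\}$ that contains $\{j,4\}$.

Trivially $\#\mathcal B\ll Y$. If $\mathcal B$ contains a point with $h\le B$, then $Y\ll BK$ by \eqref{basic}. We must therefore save more than a factor $K$. Section~\ref{s:power} obtains a saving $K^{\sigma}$ for each of the following exponents.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
Exponent & Counting method\\
\hline
$\sigma_1=\min(1,a_3+b_3)+\min(1,a_4)$ & congruences, starting from $t_1/t_2$\\
$\sigma_2=\min(1,b_2)+\min(1,b_3)$ & congruences, starting from $t_1t_4/(t_2t_3)$\\
$\sigma_3=\min(1,3-a-b+a_4)+a_4$ & conics over $\Z[i]$\\
$\sigma_4=2-a+b_3-\frac54(b_1+b_2)$ & curves of genus one\\
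\hline
\end{tabular}
\end{center}
The last two are used only when all $a_j,b_j\le1$.

\subsection{Points in a congruence class}

Let $U(q,\lambda)$ be the set of $t\in\T$ such that $|\Im t|\le\lambda$ and $q$ divides the numerator of $\Im t$. It is stable under negation and inversion, and
\[
U(q,\lambda)\,U(q,\lambda')\subseteq U(q,\lambda+\lambda').
\]
For $\bt\in\mathcal B$ and $q=q(\bt)$ we have
\begin{equation}\label{inU}
q\le2K,\qquad t_j/t_k\in U(q,q/K).
\end{equation}
An element of $U(q,\lambda)$ other than $\pm1$ has $d(t)\ge q/\lambda$. By \eqref{coarse}, a nonempty block thus satisfies
\begin{equation}\label{constraints}
a_1+a_2+b_1+b_2\ge1-O(1/\log K),\qquad a+2b_j\ge1-O(1/\log K)\quad(1\le j\le3).
\end{equation}

Let $t\in U(q,\lambda)$ and $p^k\parallel q$. Then $(\Re t)^2\equiv1\pmod{p^{2k}}$, so $t\equiv\pm1\pmod{p^k}$; this includes $p=2$. Also $|t\mp1|\le2\lambda$ for one choice of sign. We call these the \emph{signs} of $t$ at $p$ and at infinity, making an arbitrary choice if both signs are possible.

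If $\alpha\in\Z[i]$, $[\alpha]\ne1$ and $[\alpha]\equiv1\pmod{q'}$, the identity $2i\Im\alpha=\overline\alpha([\alpha]-1)$ gives
\begin{equation}\label{separation}
q'\le2|\Im\alpha|=|\alpha|\cdot\bigl|[\alpha]-1\bigr| .
\end{equation}

\begin{lemma}\label{sector}
Let $K,T\ge1$, $q\le2K$, $t_0\in\T$ and $e\in\{\pm1,\pm2\}$. Then
\[
\#\{t\in\T:d(t)\le T,\ t^e\in t_0U(q,2q/K)\}\ll K^\varepsilon(1+T/K).
\]
\end{lemma}

\begin{proof}
Fix a solution $t_1$. For any solution $t$, the quotient $u=t/t_1$ satisfies $u^2\in U(q,8q/K)$. Put $q_0=q/\gcd(2,q)$. Since $\Im u^2=2\Re u\Im u$, the number $u$ is congruent to a fourth root of unity modulo each prime power dividing $q_0$. It also lies within $O(q/K)$ of a fourth root of unity. These roots of unity divide the solutions into at most $4^{\omega(q)+1}\ll K^\varepsilon$ classes.

Within a class write $t=[\alpha]$ with $\alpha$ primitive. After a choice of signs, the $\alpha$ lie in a convex sector of radius $\sqrt{2T}$ and area $O(Tq/K)$. For two of them, \eqref{separation} applied to $\alpha\overline\alpha'$ shows that the triangle $0,\alpha,\alpha'$ has area at least $q_0/4$. Order the $\alpha$ by argument. The triangles formed by consecutive pairs do not overlap, so the class has $O(1+T/K)$ elements.
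\end{proof}

\subsection{A gap principle for signs}

In the critical range the factor $K^\varepsilon$ above is too large. The next lemma shows that it suffices to fix only a proportion of the signs.

\begin{lemma}\label{gap}
Fix $0<\theta\le1$ and $0<\xi<1+\theta$. Let $K$ be sufficiently large, $q\le2K$, $t_0\in\T$ and $\mathcal A\subseteq t_0U(q,q/K)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] Every $t\in\mathcal A$ has $d(t)\le K^{\xi/2}$.
\item[(ii)] There is a tuple $\mathbf u$ with $H(\mathbf u)\le K^x$ and $H(\mathbf u,t)\le K^zH(\mathbf u)$ for all $t\in\mathcal A$, where $x/2+2z\le\xi$.
\end{enumerate}
Then $\#\mathcal A\ll_{\theta,\xi}2^{\theta\omega(q)}$.
\end{lemma}

\begin{proof}
Any $r$ elements $s_1,\dots,s_r$ of $\mathcal A$ satisfy
\begin{equation}\label{pairs}
\sum_{j<k}\log d(s_j/s_k)\le\tfrac12\xi r^2\log K .
\end{equation}
In case (i) this is immediate. In case (ii) let $I_p$ be the interval spanned by the valuations $v_p$ of the coordinates of $\mathbf u$. Then
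\[
\sum_{j<k}|v_p(s_j)-v_p(s_k)|\le\frac{r^2}4|I_p|+r\sum_j\operatorname{dist}(v_p(s_j),I_p).
\]
Multiplying by $\log p$ and summing over $p$ gives \eqref{pairs}.

Let $q_1$ be the product of the $\lceil\theta\omega(q)\rceil$ largest prime powers $p^k\parallel q$. Then $q_1\ge q^\theta$. Divide $\mathcal A$ into $O(2^{\theta\omega(q)})$ classes according to the signs of $t/t_0$ at infinity and at the primes dividing $q_1$.

Take distinct $s_1,\dots,s_r$ in one class. Let $q_{jk}$ be the product of the prime powers exactly dividing $q$ at which the signs of $s_j/t_0$ and $s_k/t_0$ differ. Then $s_j/s_k\equiv1\pmod{q/q_{jk}}$ and $|s_j/s_k-1|\le4q/K$. By \eqref{separation},
\[
d(s_j/s_k)\gg(K/q_{jk})^2 .
\]
Each $q_{jk}$ divides $q/q_1$, and each prime divides at most $r^2/4$ of the $q_{jk}$. Therefore
\[
\sum_{j<k}\log d(s_j/s_k)\ge(r^2-r)\log K-\frac{r^2}2(1-\theta)\log K-O(r^2).
\]
With \eqref{pairs} this gives $\frac12(1+\theta-\xi)\le1/r+O(1/\log K)$. Hence $r\ll_{\theta,\xi}1$.
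\end{proof}

\section{Power savings outside the critical range}\label{s:power}

In this section $\mathcal B$ is a block with $K\ge2$. All losses are powers $K^\varepsilon$, even when $Y$ is much larger than any fixed power of $K$.

\begin{proposition}\label{four}
The estimate
\begin{equation}\label{saving}
\#\mathcal B\ll\frac{YK^{\varepsilon-\sigma}}{\min(L,K)}
\end{equation}
holds for $\sigma=\sigma_1,\sigma_2$. If all $a_j,b_j\le1$, it also holds for $\sigma=\sigma_3,\sigma_4$. The same is true after any permutation of the first four indices.
\end{proposition}

The proof occupies the next three subsections. We always write $q=q(\bt)$.

\subsection{Successive congruences}

We first describe an \emph{extension step}. Suppose that $q$ and some of the $\nu_S$ have been chosen. Consider the variables that occur in the expression \eqref{splits} for $t_k/t_1$ and have not yet been chosen. Let $Y'$ be the product of their sizes $N_S$. The number of choices for these variables is
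\begin{equation}\label{step}
\ll K^\varepsilon Y'/\min(Y',K).
\end{equation}
To see this, suppose first that one of them has $N_S\ge K$. Choose the others freely. By \eqref{inU} and Lemma~\ref{sector}, there are $O(K^\varepsilon N_S/K)$ choices for $\nu_S$. Otherwise $Y'\le K^\rho$. The lemma then gives $O(K^\varepsilon(1+Y'/K))$ choices for the product of the variables, and the product has $O(K^\varepsilon)$ factorizations. This proves \eqref{step}.

Once all factors of the $\alpha_j$ and $\beta_j$ are known, the steps $k=5,\dots,m$ determine the remaining variables in $O(K^\varepsilon L/\min(L,K))$ ways. To prove \eqref{saving}, it thus suffices to show that $q$ and the factors of the $\alpha_j,\beta_j$ can be chosen in $O(K^{a+b-\sigma+\varepsilon})$ ways.

Next let $u=t_1/t_2$ or $u=t_1t_4/(t_2t_3)$. In either case $u\in U(q,2q/K)$ and $u\ne\pm1$. Let $Y_0$ be the product of the sizes of the variables occurring in the expression \eqref{coarse} for $u$. We claim that $q$ and these variables can be chosen in $O(K^\varepsilon Y_0)$ ways. If one of them has $N_S\ge K$, choose $q\le2K$ and the others freely, and apply Lemma~\ref{sector} to $[\nu_S]$. Otherwise choose all the variables freely. Then $q$ divides the numerator of $\Im u$, a nonzero integer of size $K^{O(1)}$. The claim follows in both cases.

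Start with $u=t_1/t_2$. The steps $k=3,4$ have $Y'=A_3M_3$ and $Y'=A_4$, which gives $\sigma_1$. Start instead with $u=t_1t_4/(t_2t_3)$. The steps $k=2,3$ have $Y'=M_2$ and $Y'=M_3$, which gives $\sigma_2$.

\subsection{Triangles and conics over the Gaussian integers}

Put $w_j=\alpha_j\beta_j$ for $j=1,2,3$. The prime $\pi_p$ divides $w_j$ only if $v_p(t_j)$ is strictly the largest of $v_p(t_1),v_p(t_2),v_p(t_3)$. The prime $\overline\pi_p$ divides $w_j$ only if it is strictly the smallest. Hence the $w_j$ are primitive, and no odd Gaussian prime divides two of them.

\begin{lemma}\label{triangles}
Fix $K$ and the sizes $A_j,M_j$, and put $W=AM/A_4$. The number of tuples $(q,w_1,w_2,w_3)$ that arise from blocks with these sizes is
\[
\ll W^2K^{-3}(\log2W)^6+W^{1+\varepsilon}K^{-1}.
\]
\end{lemma}

\begin{proof}
Put $D_1=\Im(w_2^2\overline w_3^2)/q$, and define $D_2,D_3$ cyclically. By \eqref{coarse} and \eqref{inU} these are nonzero integers with $|D_j|\ll W/(A_jM_jK)$. The product of the three bounds is $W^2/K^3$. The linear relation between three vectors in the plane gives
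\begin{equation}\label{conic}
D_1w_1^2+D_2w_2^2+D_3w_3^2=0 .
\end{equation}
The $D_j$ and $w_j$ determine $q$.

Fix the $D_j$, and write $D_j=gD_j^*$ with $g=\gcd(D_1,D_2,D_3)$. No odd prime divides two of the $D_j^*$, because it would then divide the remaining $w_j^2$. Let $D$ be the odd part of $|D_1^*D_2^*D_3^*|$.

Suppose that $\pi$ is an odd Gaussian prime with $\pi^k\parallel D_1^*$. By \eqref{conic}, both $w_2$ and $w_3$ are units modulo $\pi$, and $w_2/w_3$ takes at most two values modulo $\pi^k$. The same applies to $D_2^*$ and $D_3^*$. The solutions thus fall into at most
\[
f(D)=\prod_{p\mid D}(3+\chi(p))
\]
classes. The determinant of any three solutions in one class is divisible by $D$, and has norm $O(W)$. If $W/D^2$ is sufficiently small, all these determinants vanish. The class then lies on a line, and contains at most two points of the smooth conic \eqref{conic}.

Otherwise choose a prime $p\equiv1\pmod4$ with $p\nmid D$ and
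\[
C(W/D^2)^{1/3}\le p\ll W^\varepsilon(W/D^2)^{1/3},
\]
where $C$ is a large constant. Subdivide each class according to the $p+1$ points of the conic modulo $\pi_p$. Consider three solutions with the same reduction. After multiplication by units they have the form $(1,x_j,\phi(x_j))$ in suitable coordinates, where $\phi$ is an integral $\pi_p$-adic power series and $\pi_p\mid x_j$. Their determinant is divisible by $\prod_{j<k}(x_j-x_k)$, hence by $\pi_p^3$. It is therefore a multiple of $D\pi_p^3$, and again vanishes.

Each projective point comes from $O(1)$ triples. Thus \eqref{conic} has
\[
\ll f(D)+W^\varepsilon(W/D^2)^{1/3}
\]
relevant solutions. Writing $n'$ for the odd part of $n$, we have
\[
\sum_{n\le x}f(n')\ll x(\log2x)^2,\qquad\sum_{n\le x}(n')^{-2/3}\ll x^{1/3}.
\]
Summation over the $D_j^*$ and over $g$ gives
\[
\ll\sum_{g\ll W}\Bigl(\frac{W^2(\log2W)^6}{g^3K^3}+\frac{W^{1+\varepsilon}}{gK}\Bigr),
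\]
which proves the lemma.
\end{proof}

Suppose that all $a_j,b_j\le1$. Then $W=K^{a+b-a_4}\le K^6$, so the $w_j$ have $O(K^\varepsilon)$ factorizations. The extension step $k=4$ has $Y'=A_4\le K$ and contributes $O(K^\varepsilon)$. The total is $O(K^\varepsilon(W^2K^{-3}+WK^{-1}))$, which gives $\sigma_3$.

\subsection{Curves of genus one}

We use the following theorem of Heath-Brown \cite[Theorem~5]{HB02}: an irreducible curve of degree $n$ in $\mathbb P^3$ has $O_{n,\varepsilon}(T^{2/n+\varepsilon})$ rational points of height at most $T$.

Again suppose that all $a_j,b_j\le1$. Put $\gamma=\alpha_1\overline\alpha_2$, $\gamma'=\alpha_4\overline\alpha_3$ and
\[
D=\Im\bigl(\gamma^2\beta_1^2\overline\beta_2^{\,2}\bigr)/q,\qquad
D'=\Im\bigl(\gamma'^2\beta_1^2\beta_2^2\bigr)/q .
\]
By \eqref{coarse} and \eqref{inU} these are nonzero integers with
\[
|D|\ll K^{a_1+a_2+b_1+b_2-1},\qquad|D'|\ll K^{a_3+a_4+b_1+b_2-1}.
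\]
There are $O(K^{2a+2b_1+2b_2-2})$ choices for $\alpha_1,\dots,\alpha_4,D,D'$. For each choice, the real and imaginary parts of $\beta_1$ and $\beta_2$ give a rational point on the curve
\begin{equation}\label{genusone}
D'\Im\bigl(\gamma^2\beta_1^2\overline\beta_2^{\,2}\bigr)=D\Im\bigl(\gamma'^2\beta_1^2\beta_2^2\bigr)
\end{equation}
of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$.

We check that this curve is irreducible whenever it arises from some $\bt\in\mathcal B$. Put $P=D'\Nm\gamma$ and $P'=D\Nm\gamma'$. Then $PP'\ne0$ and
\[
|P/P'|=|\Im(t_4/t_3)|/|\Im(t_1/t_2)|\ne1,
\]
since $t_1,\dots,t_4$ do not form a trapezoid. Let $z,z'$ be obtained by rotating $\beta_1,\beta_2$ through the angles $\frac12(\arg\gamma'+\arg\gamma)$ and $\frac12(\arg\gamma'-\arg\gamma)$. Equation \eqref{genusone} becomes $P\Im(z^2\overline z'^2)=P'\Im(z^2z'^2)$. In the chart $z=1+ix$, $z'=1+iy$, this reads
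\[
xy^2+k(1-x^2)y-x=0,\qquad k=\frac{P+P'}{P-P'}\ne0,\pm1 .
\]
The coefficients of this quadratic in $y$ have no common factor. Its discriminant is the product of the coprime polynomials $k(1-x^2)\pm2ix$, each of which has distinct roots. Hence the curve is irreducible over $\mathbb C$.

Its Segre image has degree $4$, and our points have height $O(K^{(b_1+b_2)/2})$. As $\beta_1$ and $\beta_2$ are primitive, there are $O(K^{(b_1+b_2)/4+\varepsilon})$ choices for them. Now $q$ is determined, and the variables chosen so far have $O(K^\varepsilon)$ factorizations. The step $k=3$ has $Y'=M_3\le K$ and contributes $O(K^\varepsilon)$. The total exponent is
\[
2a+\tfrac94(b_1+b_2)-2=a+b-\sigma_4 .
\]
This completes the proof of Proposition~\ref{four}.

\subsection{Comparison of the exponents}

Let $\sigma^*$ be the maximum of $\sigma_1,\dots,\sigma_4$ over all permutations of the first four indices.

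\begin{lemma}\label{LP}
Suppose that all $a_j,b_j\in[0,1]$ and that $a+2b_j\ge1$ for $j=1,2,3$. Then $\sigma^*>1$, except at the point
\begin{equation}\label{critical}
a_1=a_2=a_3=a_4=\tfrac14,\qquad b_1=b_2=b_3=\tfrac12,
\end{equation}
where $\sigma^*=1$.
\end{lemma}

\begin{proof}
Suppose that $\sigma^*\le1$, and arrange that $a_4=\max_ja_j$. The exponent $\sigma_2$ gives
\begin{equation}\label{bb}
b_j+b_k\le1\qquad(j\ne k).
\end{equation}
If $a_4=0$, the hypothesis and \eqref{bb} force $b_1=b_2=b_3=\frac12$. Then $\sigma_4=\frac54$, a contradiction. Hence $a_4>0$, and $\sigma_3\le1$ gives
\begin{equation}\label{ab}
a+b\ge2+2a_4\ge2+a/2 .
\end{equation}

The inequality $\sigma_1\le1$ gives $a_3+a_4+b_3\le1$. The corresponding inequality holds for each of the six pairs of indices. It follows from $\sigma_1$ if one of the two $a_j$ is positive, and is trivial otherwise. Adding the inequalities for complementary pairs, we find that $a+2b_j\le2$ for each $j$. With \eqref{ab}, this yields
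\[
b\ge2-a/2\ge1+\max_jb_j .
\]
The two smaller $b_j$ thus have sum at least $1$. By \eqref{bb}, all three equal $\frac12$. The last display now gives $a=1$, and \eqref{ab} gives $a_4\le\frac14$. This is \eqref{critical}. At that point $\sigma_1=\sigma_2=\sigma_3=1$ and $\sigma_4=\frac14$.
\end{proof}

\begin{definition}
Put $\eta=10^{-3}$ and fix a sufficiently large $K_0=K_0(m)$. A block is \emph{critical} if
\[
K\ge K_0,\qquad L\le K^\eta,\qquad|a_j-\tfrac14|\le\eta,\quad|b_j-\tfrac12|\le\eta\quad\text{for all }j .
\]
\end{definition}

\begin{proposition}\label{noncritical}
There is $\delta>0$ such that $\#\mathcal B\ll YK^{-1-2\delta}$ for every block that is not critical.
\end{proposition}

\begin{proof}
For bounded $K$ the trivial estimate suffices. Assume that $K$ is large and $\mathcal B$ is nonempty. We use \eqref{constraints} and Proposition~\ref{four}.

If some $a_j>1$, say $a_4>1$, then one of $a_1+b_1$ and $a_2+b_2$ is at least $\frac12-o(1)$. A permutation of $\sigma_1$ is then at least $\frac32-o(1)$.

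If some $b_j>1$, say $b_3>1$, then permutations of $\sigma_1$ and $\sigma_2$ equal $1+\min(1,\max_ja_j)$ and $1+\min(1,b_1)$. Since $a+2b_1\ge1-o(1)$, one of these is at least $\frac76-o(1)$.

In the remaining case all exponents lie in $[0,1]$. The function $\sigma^*$ is continuous on this cube. By Lemma~\ref{LP} and compactness, it exceeds a fixed number greater than $1$ at all points that satisfy \eqref{constraints} and have distance at least $\eta$ from \eqref{critical} in the maximum norm. Within distance $\eta$ we have $\sigma^*\ge1$. A block there that is not critical has $L>K^\eta$, and the denominator in \eqref{saving} supplies the extra saving.
\end{proof}

\section{The critical range and a uniform tail bound}\label{s:crit}

\subsection{A divisor sum}

For fixed $y\ge1$ put $f_y(n)=\sum_{q\mid n}y^{\omega(q)}$. This function is submultiplicative, with $f_y(p^k)=1+ky$.

\begin{lemma}\label{divisor}
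Let $T\ge2$ and $t_0\in\T$, with $d(t_0)\le T^{10}$. Then
\[
\sum_{\substack{0<\Nm\alpha\le T\\ t_0[\alpha]\ne\pm1}}\ \sum_{\substack{q\ge1\\ t_0[\alpha]\in U(q,1)}}y^{\omega(q)}\ll_yT(\log T)^{2y+\varepsilon}.
\]
\end{lemma}

\begin{proof}
We use a case of a theorem of de la Bret\`eche and Browning \cite[Theorem~1]{BB}. Let $F$ be a primitive integral binary quadratic form with nonzero discriminant and coefficients of size $x^{O(1)}$. Then, for some $C=C(y)$,
\[
\sum_{\substack{1\le|n_1|,|n_2|\le x\\F(n_1,n_2)\ne0}}f_y(|F(n_1,n_2)|)
\ll x^2\prod_{p\mid\operatorname{disc}F}\Bigl(1+\frac1p\Bigr)^{C}\prod_{p\le x}\Bigl(1+\frac yp\Bigr)^2
\ll x^2(\log2x)^{2y+\varepsilon}.
\]
Write $t_0=[\gamma]$ with $\gamma$ primitive, and take $F(n_1,n_2)=\Re(\gamma\alpha)\Im(\gamma\alpha)$ for $\alpha=n_1+in_2$. This is a product of two primitive linear forms, and it has discriminant $(\Nm\gamma)^2$. Each $q$ in the sum divides $2F(n_1,n_2)\ne0$. Apply the estimate with $x=\sqrt T$. The terms with $n_1n_2=0$ contribute $O(T^{1/2+\varepsilon})$.
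\end{proof}

\subsection{Three weighted estimates}

Fix $K$ and the sizes $A_j,M_j$. Let $\mathcal C$ be the union of the critical blocks with these sizes, and define
\[
\Phi(z)=\sum_{\bt\in\mathcal C}2^{z\,\omega(q(\bt))}\qquad(z\in\mathbb R).
\]
Put $\zeta=(m-2)/2$, $y=2^\zeta$ and $c=(m-4)/3$, and let
\[
z_1=\zeta-1.02-c,\qquad z_2=\zeta-0.02-c,\qquad z_3=-\tfrac23-c .
\]
Then
\begin{equation}\label{zsum}
z_1+z_2+z_3=2-1.04-\tfrac23>0 .
\end{equation}

\begin{lemma}\label{weighted}
We have
\begin{align}
\Phi(z_1)&\ll A_1A_2M_1M_2(\log K)^{2y+\varepsilon},\label{w1}\\
\Phi(z_2)&\ll AM_1(\log K)^{2y+\varepsilon},\label{w2}\\
\Phi(z_3)&\ll(AM/A_4)^2K^{-3}(\log K)^6,\label{w3}
\end{align}
and the same bounds hold after any permutation of the first four indices.
\end{lemma}

\begin{proof}
Write $\omega=\omega(q)$. Given $q$ and $t_1,\dots,t_4$, each $t_k$ with $k\ge5$ lies in $t_1U(q,q/K)$. Apply Lemma~\ref{gap}(ii) with $\mathbf u=(t_1,\dots,t_4)$, $x=\frac52+8\eta$, $z=2\eta$ and $\theta=\frac13$. Here $x/2+2z<1.26$. Hence there are $O(2^{c\omega})$ choices for $t_5,\dots,t_m$.

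For \eqref{w1}, fix $q,\alpha_1,\alpha_2,\beta_1,\beta_2$. By \eqref{coarse}, the first four coordinates are then determined by $[\alpha_3\beta_3]$ and $[\alpha_4\beta_3]$. Each of these lies in a known translate of $U(q,q/K)$, and has denominator at most $K^{3/4+3\eta}$. Lemma~\ref{gap}(i), with $\xi=1.506$ and $\theta=0.51$, leaves $O(2^{1.02\omega})$ choices for the pair. Therefore
\[
\Phi(z_1)\ll\sum_{\alpha_2,\beta_1,\beta_2}\ \sum_{\alpha_1}\sum_qy^{\omega(q)},
\]
subject to $[\alpha_1\overline\alpha_2\beta_1\overline\beta_2]\in U(q,1)\setminus\{\pm1\}$. Lemma~\ref{divisor} estimates the sum over $\alpha_1$ and $q$.

For \eqref{w2}, fix $q,\alpha_1,\dots,\alpha_4,\beta_1$. It remains to choose $[\beta_2]$ and $[\beta_3]$. They lie in known translates of $U(q,q/K)$, and have denominators at most $K^{1/2+2\eta}$. Lemma~\ref{gap}(i), with $\xi=1.004$ and $\theta=0.01$, leaves $O(2^{0.02\omega})$ choices. The total weight is again $O(y^{\omega})$. Apply Lemma~\ref{divisor} to $\alpha_1$ in the third expression of \eqref{coarse}. That expression differs from $\pm1$ because trapezoids are excluded.

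For \eqref{w3}, fix $(q,w_1,w_2,w_3)$, and hence the ratios of $t_1,t_2,t_3$. Since $W\ge K^{9/4-6\eta}$, the first term of Lemma~\ref{triangles} dominates. Apply Lemma~\ref{gap}(ii) with $\mathbf u=(t_1,t_2,t_3)$, $x=\frac94+7\eta$, $z=\frac14+2\eta$ and $\theta=\frac23$. Here $x/2+2z<1.64$. There are thus $O(2^{2\omega/3})$ choices for $t_4$, and the total weight of each $(q,w_1,w_2,w_3)$ is $O(1)$.
\end{proof}

\subsection{Interpolation}

\begin{proposition}\label{crit}
For $B\ge2$, the critical blocks together contain $O(B(\log B)^{\rho-5/4})$ points with $h(\bt)\le B$.
\end{proposition}

\begin{proof}
By symmetry assume that $A_4=\max_jA_j$. In each of \eqref{w1} and \eqref{w2}, choose the best permutation of $1,2,3$. Apart from logarithms, the three bounds are then $x_jAM/K$, where
\[
x_1=\frac K{A_4\max_{j\le3}A_jM_j},\qquad
x_2=\frac{K\min_jM_j}M,\qquad
x_3=\frac{AM}{A_4^2K^2}.
\]
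Their product satisfies
\begin{equation}\label{product}
x_1x_2x_3=\frac{A_1A_2A_3\min_jM_j}{A_4^2\max_{j\le3}A_jM_j}
\le\min\Bigl\{\frac{\min_jA_j}{A_4},\ \frac{\min_jM_j}{\max_jM_j}\Bigr\}\le1 .
\end{equation}
For the two upper bounds, evaluate $A_jM_j$ at the index $j\le3$ that maximizes $A_j$ and $M_j$, respectively.

Put $x=\min_jx_j\le1$. Give weight $\vartheta_j=\frac13+2\varepsilon$ to an index with $x_j=x$, and weight $\frac13-\varepsilon$ to the other two. For small $\varepsilon$ we have $\sum\vartheta_jz_j\ge0$, by \eqref{zsum}. H\"older's inequality, Lemma~\ref{weighted} and \eqref{product} give
\begin{equation}\label{holder}
\#\mathcal C\le\Phi\Bigl(\sum_j\vartheta_jz_j\Bigr)\le\prod_j\Phi(z_j)^{\vartheta_j}
\ll\frac{AM}K\,x^{3\varepsilon}(\log K)^{2+4y/3+O(\varepsilon)}.
\end{equation}

We next sum $x^{3\varepsilon}$ over the sizes $A_j,M_j$, with $K$ fixed. Suppose that $x\ge1/Z$, where $Z\ge1$. By \eqref{product}, each $x_j$ lies in $[Z^{-1},Z^2]$. The $A_j$ agree with one another up to a factor $Z^3$, and so do the $M_j$. The formulas for $x_2$ and $x_1$ now show that
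\[
M_j=K^{1/2}Z^{O(1)},\qquad A_j=K^{1/4}Z^{O(1)} .
\]
There are $O((\log2Z)^7)$ such choices of powers of two. Dyadic summation over $Z$ gives $\sum x^{3\varepsilon}\ll1$.

If $\mathcal C$ contains a point with $h\le B$, then $K\le AM/K\ll B$. There are $O(\log B)$ values of $K$, so \eqref{holder} sums to
\[
\ll B(\log B)^{3+4y/3+O(\varepsilon)}.
\]
Since $y\ge2$ and $\rho=2y^2-1$, we have $3+4y/3\le\rho-4/3$. The proposition follows on taking $\varepsilon$ small.
\end{proof}

\begin{theorem}\label{tail}
There is $\delta>0$ such that, uniformly for $B,R\ge2$,
\[
\#\{\bt\in X^\circ:h(\bt)\le B,\ \kappa(\bt)\ge R\}
\ll B(\log B)^{\rho-1}\bigl(R^{-\delta}+(\log B)^{-1/4}\bigr).
\]
\end{theorem}

\begin{proof}
For $m=4$ we have $\rho=7$, and the trapezoids are acceptable by Lemma~\ref{trapezoid}. For $m\ge5$ the same lemma allows us to permute the coordinates so that the first four do not form a trapezoid. It therefore suffices to sum over blocks with $K>R/2$ and $Y\ll BK$.

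Proposition~\ref{crit} covers the critical blocks. For fixed $K$, the sum of $Y$ over all dyadic choices of the $\rho$ sizes $N_S$ is $O(BK(\log BK)^{\rho-1})$. By Proposition~\ref{noncritical}, the other blocks contribute
\[
\ll\sum_{\substack{K>R/2\\K\text{ dyadic}}}BK^{-2\delta}(\log BK)^{\rho-1}\ll B(\log B)^{\rho-1}R^{-\delta}.\qedhere
\]
\end{proof}

\section{The toric main term and the local densities}\label{s:main}

The result of this section is an equidistribution statement for an anisotropic torus, of the kind studied in \cite{BT95}. We prove it directly in order to fix the constants.

\subsection{The finite and real places}

For $n\ge1$ let $\Gamma_n=\{t\in\Gamma:\gcd(d(t),n)=1\}$. Let $U_n\subseteq\Gamma_n$ be the image of the group $U(n,1)$. The circle satisfies weak approximation, so $\Gamma_n$ has dense image in
\[
G_n=(\Gamma_n/U_n)\times(S^1/\{\pm1\}).
\]
For the same reason, $\iota(n)=[\Gamma_n:U_n]$ is multiplicative and can be computed locally. For odd $p$ the circle has $p^{k-1}(p-\chi(p))$ points modulo $p^k$, and two of them have imaginary part zero. On the $2$-adic circle the imaginary part is odd on a set of measure $\frac12$, and is uniformly distributed in $4\Z_2$ on the complement. Thus
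\begin{equation}\label{iota}
\iota(p^k)=\tfrac12p^{k-1}(p-\chi(p))\quad(p>2),\qquad\iota(2)=2,\qquad\iota(2^k)=2^{k-1}\quad(k\ge2).
\end{equation}

Let $\Theta$ be the quotient of $(S^1/\{\pm1\})^m$ by the diagonal, with Haar probability measure $\mu$. We regard $X$ as a subgroup of $\Theta$. The function $\ell$ extends continuously to $\Theta$. The half-arcs $\theta_j$ between consecutive vertices are uniformly distributed on the simplex $\sum\theta_j=\pi$, and $\ell=\sum\sin\theta_j$. Hence
\begin{equation}\label{real}
\int_\Theta\frac{d\mu}\ell=\frac{(m-1)!}{\pi^{m-1}}J_m .
\end{equation}
This is finite, since $\ell$ is comparable to the distance from the identity and $\dim\Theta\ge3$.

\subsection{Equidistribution}

Let $X_n$ be the set of $\bt\in X$ with all $t_j/t_k\in U_n$. For $\bt\in X^\circ$ this means that $n\mid q(\bt)$. Put $\Lambda_p=(1-1/p)(1-\chi(p)/p)$ and
\[
g(n)=\iota(n)^{1-m}\prod_{p\mid n}Z_p^{-1},\qquad
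C_0=\frac{2^{m-1}}{(\rho-1)!}\Bigl(\frac\pi4\Bigr)^\rho\prod_p\Lambda_p^\rho Z_p .
\]

\begin{proposition}\label{equi}
Fix $n\ge1$ and a set $\Omega\subseteq\Theta$ whose boundary has measure zero. As $T\to\infty$,
\[
\#\{\bt\in X_n\cap\Omega:H(\bt)\le T\}=\bigl(C_0\,g(n)\mu(\Omega)+o(1)\bigr)T(\log T)^{\rho-1}.
\]
\end{proposition}

\begin{proof}
A character $\boldsymbol\psi$ of $G_n^m/G_n$ is a tuple $(\psi_1,\dots,\psi_m)$ of characters of $G_n$ with trivial product. Consider
\[
F(s,\boldsymbol\psi)=\sum_{\bt\in\Gamma_n^m/\Gamma_n}\boldsymbol\psi(\bt)H(\bt)^{-s}.
\]
Sum first over the units in \eqref{factor}. The series vanishes unless $\psi_j(i)=1$ for every $j$. In that case it equals
\[
2^{m-1}\prod_{\substack{p\equiv1\ (4)\\p\nmid n}}\ \sum_{\mathbf v\in\Z^m/\Z}p^{-s(\max_jv_j-\min_jv_j)}\prod_j\psi_j([\pi_p])^{v_j}.
\]

For $S\subseteq\{1,\dots,m\}$ and $\alpha$ coprime to $2n$, put $\psi_S(\alpha)=\prod_{j\in S}\psi_j([\alpha])$. This depends only on $\alpha$ modulo $2n$ and on $\arg\alpha$, and it is trivial on units. It is therefore a Hecke character of $\Q(i)$. Its $L$-function is entire unless $\psi_S$ is principal. The elements $[\alpha]$ and $i$ generate $\Gamma_n$, which is dense in $G_n$. Hence $\psi_{\{j\}}$ is principal only if $\psi_j=1$.

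The vectors with $\max v_j-\min v_j=1$ correspond to the nonempty proper subsets $S$. Thus the Euler factor at $p$ is
\[
1+p^{-s}\sum_{\text{splits}}\bigl(\psi_S(\pi_p)+\psi_S(\overline\pi_p)\bigr)+O(p^{-2\Re s}).
\]
It follows that $F(s,\boldsymbol\psi)$ is $\prod_{\text{splits}}L(s,\psi_S)$ times a function holomorphic for $\Re s>\frac12$. Its only possible pole in this half-plane is at $s=1$. The order is less than $\rho$ if $\boldsymbol\psi\ne1$.

There are $(k+1)^m-k^m$ classes $\mathbf v$ with $\max v_j-\min v_j\le k$. For $\boldsymbol\psi=1$, the Euler factor at $s=1$ is therefore the number $Z_p$ of \eqref{Zp}. The pole then has order $\rho$ and leading coefficient $(\rho-1)!\,C_0\prod_{p\mid n}Z_p^{-1}$.

We now use Delange's Tauberian theorem \cite{Delange}. Suppose that a Dirichlet series with nonnegative coefficients converges for $\Re s>1$. Suppose also that it is holomorphic on $\Re s\ge1$, apart from a pole at $1$ of order $\rho$ with leading coefficient $c'$. Then its coefficient sums are asymptotic to $c'T(\log T)^{\rho-1}/(\rho-1)!$.

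Apply this with the weights $1$, $1+\Re\boldsymbol\psi$ and $1+\Im\boldsymbol\psi$. The first counts the points of $\Gamma_n^m/\Gamma_n$. By Weyl's criterion, the other two show that these points are equidistributed in $G_n^m/G_n$. The conditions in the proposition define a set of measure $\iota(n)^{1-m}\mu(\Omega)$.
\end{proof}

By \eqref{iota},
\[
Z_p\sum_{k\ge0}\varphi(p^k)g(p^k)=Z_p+\sum_{k\ge1}\frac{\varphi(p^k)}{\iota(p^k)^{m-1}}=\tau_p
\]
for every $p$. We have $\Lambda_p^\rho Z_p=1+O(p^{-2})$, and $\tau_p-Z_p\ll p^{2-m}\le p^{-2}$. Consequently
\begin{equation}\label{finite}
C_0\sum_{n\ge1}\varphi(n)g(n)=\frac{2^{m-1}}{(\rho-1)!}\Bigl(\frac\pi4\Bigr)^\rho\prod_p\Lambda_p^\rho\tau_p ,
\end{equation}
and the product is absolutely convergent, with positive factors.

\section{Global assembly}\label{s:global}

\subsection{The truncated count}

Fix an integer $R\ge2$. For $\bt\in X$ let $q_R(\bt)$ be the largest $n\mid R!$ with $\bt\in X_n$. On $X^\circ$ this is $\gcd(q(\bt),R!)$. Put
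\[
\ell_R=\max(\ell,1/R),\qquad h_R=H\ell_R/q_R .
\]
On $X^\circ$ we have $h_R\ge h$. If $\kappa<R$, then $q<R$ and $\ell\ge2q/\kappa>1/R$, so $h_R=h$.

By inclusion and exclusion, Proposition~\ref{equi} also counts the points with $q_R=n$. Their densities $g_R(n)$ satisfy $\sum_{n\mid n'\mid R!}g_R(n')=g(n)$. Hence
\[
\sum_{n\mid R!}n\,g_R(n)=\sum_{n\mid R!}\varphi(n)g(n).
\]
The function $1/\ell_R$ is continuous on $\Theta$. Approximating it from above and below by step functions, we obtain
\begin{equation}\label{truncated}
\#\{\bt\in X:h_R(\bt)\le B\}\sim C_RB(\log B)^{\rho-1},\qquad
C_R=C_0\sum_{n\mid R!}\varphi(n)g(n)\int_\Theta\frac{d\mu}{\ell_R}.
\end{equation}

The group $G$ acts faithfully on $\Theta$. The points with nontrivial stabilizer therefore lie in a finite union of proper closed subgroups. This union includes all tuples with a repeated coordinate. By Proposition~\ref{equi}, it contributes $o(B(\log B)^{\rho-1})$ to \eqref{truncated}.

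\subsection{Passage to the limit}

A point of $X^\circ$ with $h\le B$ either has $h_R\le B$ or has $\kappa\ge R$. Conversely, $h_R\le B$ implies $h\le B$. An orbit with trivial stabilizer has $2\cdot m!$ elements. Lemma~\ref{param}, Theorem~\ref{tail} and \eqref{truncated} thus give
\[
\frac{C_R}{2\cdot m!}\le\liminf_{B\to\infty}\frac{N_m^*(B)}{B(\log B)^{\rho-1}}
\le\limsup_{B\to\infty}\frac{N_m^*(B)}{B(\log B)^{\rho-1}}
\le\frac{C_R}{2\cdot m!}+O(R^{-\delta}),
\]
where the implied constant does not depend on $R$. By monotone convergence, \eqref{real} and \eqref{finite},
\[
\lim_{R\to\infty}\frac{C_R}{2\cdot m!}
=\frac{J_m}{2m\,(\rho-1)!}\Bigl(\frac2\pi\Bigr)^{m-1}\Bigl(\frac\pi4\Bigr)^\rho\prod_p\Lambda_p^\rho\tau_p=\rho\,c_m .
\]
This proves the formula for $N_m^*(B)$. Finally, the last assertion of Lemma~\ref{param} gives
\[
N_m(B)=\sum_{k\le B}N_m^*(B/k)\sim\rho\,c_mB\sum_{k\le B}\frac{(\log(B/k))^{\rho-1}}k\sim c_mB(\log B)^\rho .
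\]
The proof of Theorem~\ref{main} is complete.

\begin{thebibliography}{99}

\bibitem{BM} V.~V. Batyrev and Yu.~I. Manin, Sur le nombre des points rationnels de hauteur born\'ee des vari\'et\'es alg\'ebriques, \emph{Math. Ann.} 286 (1990), 27--43.

\bibitem{BT95} V.~V. Batyrev and Yu. Tschinkel, Rational points of bounded height on compactifications of anisotropic tori, \emph{Int. Math. Res. Not.} (1995), 591--635.

\bibitem{BT98} V.~V. Batyrev and Yu. Tschinkel, Manin's conjecture for toric varieties, \emph{J. Algebraic Geom.} 7 (1998), 15--53.

\bibitem{BB} R. de la Bret\`eche and T.~D. Browning, Sums of arithmetic functions over values of binary forms, \emph{Acta Arith.} 125 (2006), 291--304.

\bibitem{BMac} R.~H. Buchholz and J.~A. MacDougall, Cyclic polygons with rational sides and area, \emph{J. Number Theory} 128 (2008), 17--48.

\bibitem{Choudhry} A. Choudhry, Cyclic pentagons and hexagons with integer sides, diagonals and areas, arXiv:1906.00345.

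\bibitem{CC} J. Cilleruelo and A. C\'ordoba, Trigonometric polynomials and lattice points, \emph{Proc. Amer. Math. Soc.} 115 (1992), 899--905.

\bibitem{Delange} H. Delange, G\'en\'eralisation du th\'eor\`eme de Ikehara, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 71 (1954), 213--242.

\bibitem{Dickson} L.~E. Dickson, \emph{History of the Theory of Numbers}, Vol.~II, Carnegie Institution of Washington, 1920.

\bibitem{HB97} D.~R. Heath-Brown, The density of rational points on cubic surfaces, \emph{Acta Arith.} 79 (1997), 17--30.

\bibitem{HB02} D.~R. Heath-Brown, The density of rational points on curves and surfaces, \emph{Ann. of Math.} (2) 155 (2002), 553--595.

\bibitem{HK} M.~N. Huxley and S.~V. Konyagin, Cyclic polygons of integer points, \emph{Acta Arith.} 138 (2009), 109--136.

\bibitem{ILS} E.~J. Ionascu, F. Luca and P. St\u anic\u a, Heron triangles with two fixed sides, \emph{J. Number Theory} 126 (2007), 52--67.

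\bibitem{Kurz} S. Kurz, On the generation of Heronian triangles, arXiv:1401.6150.

\bibitem{Lenstra} H.~W. Lenstra, Jr., Divisors in residue classes, \emph{Math. Comp.} 42 (1984), 331--340.

\bibitem{Sastry1} K.~R.~S. Sastry, Brahmagupta quadrilaterals, \emph{Forum Geom.} 2 (2002), 167--173.

\bibitem{Sastry2} K.~R.~S. Sastry, Construction of Brahmagupta $n$-gons, \emph{Forum Geom.} 5 (2005), 119--126.

\bibitem{Zhao} X. Zhao, Counting rational points on Cayley's cubic surface, arXiv:2611.14226.

\end{thebibliography}
\end{document}
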